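\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\e}{\mathrm{e}}
\newcommand{\dee}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}

\title[No composite traveling wave is conservative]{No composite traveling wave of the Camassa--Holm equation is conservative}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Camassa--Holm equation, traveling waves, conservative solutions, stumpons}

\begin{document}

\begin{abstract}
Galtung and Grunert showed that stumpons violate the local energy law which defines conservative solutions of the Camassa--Holm equation. We determine all conservative traveling waves: they are the constants, the smooth waves, the peakons, and the cuspons. We do not assume that the profile is bounded, that the speed is constant, or that the energy measure travels with the wave. Every other traveling wave, the fractal ones included, lies at a distance of order exactly $T^2$ from the set of all conservative solutions on a short time interval of length $T$. For periodic and for decaying waves we find the sharp constant in $L^2$.
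\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation
\[
u_t-u_{txx}+3uu_x-2u_xu_{xx}-uu_{xxx}=0
\]
is a completely integrable model for waves in shallow water \cite{CH,FF}. We omit the linear dispersion term, which a Galilean transformation turns into a constant background. With $K(x)=\frac12\e^{-|x|}$, the equation has the nonlocal form
\begin{equation}\label{eq:CH}
u_t+uu_x+P_x=0,\qquad P=K*\big(u^2+\tfrac12u_x^2\big),
\end{equation}
and its smooth solutions obey the energy law
\begin{equation}\label{eq:claw}
(u^2+u_x^2)_t+\big(u(u^2+u_x^2)+2Pu-u^3\big)_x=0.
\end{equation}
The slope of a smooth solution may blow up in finite time \cite{CE}, and the continuation as a weak solution is not unique. The conservative solutions \cite{BC,HRline,HRrod,HRper,GHR} are those which retain \eqref{eq:claw}, with the energy density replaced by a measure. For their uniqueness on the line, see \cite{BCZ}. General weak solutions can both create and lose energy, cf.\ \cite{Jam}.

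The bounded weak traveling waves were classified by Lenells \cite{Len}; see also \cite{GR}. His list begins with the smooth waves, peakons, and cuspons, each periodic or with decay. Together with the constants, we call these \emph{elementary}. The remaining waves are \emph{composite}. They consist of up to countably many pieces of peakons and cuspons, joined at the height which equals the speed. The set where this height is attained may contain intervals, and it may be a Cantor set.

Galtung and Grunert \cite{GG} studied the stumpons, which arise when a plateau is inserted at the cusp of a periodic or decaying cuspon. By a Rankine--Hugoniot computation at the edges of the plateau they proved that stumpons do not satisfy \eqref{eq:claw}, whereas cuspons do. Building on \cite{Gru}, they also showed that the plateau bends under the conservative flow, and they observed numerically that a taller crest forms at one edge. This leaves two questions. Which traveling waves are conservative? And how closely can a conservative solution, with any initial data, follow a wave which is not?

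We answer both. The key quantity is the energy flux $J$ in the frame of the wave, see \eqref{eq:J}. A profile in rigid motion is a conservative solution, for some choice of energy measure, if and only if it is an elementary traveling wave (Theorem~\ref{thm:class}). For every composite wave, the best locally uniform approximation by conservative solutions during a short time $T$ has an error of order exactly $T^2$ (Theorem~\ref{thm:gap}). If the composite wave $\varphi(x-st)$ is periodic or decays to a constant in $H^1$, then
\begin{equation}\label{eq:main}
\lim_{T\to0}\frac1{T^2}\inf_u\sup_{0\le t\le T}\|u(t)-\varphi(\cdot-st)\|_{L^2}
=\frac1{32}\min_{r\ge0}\big\|J+2r\varphi-K*(J+2r\varphi)\big\|_{L^2}>0
\end{equation}
(Theorems~\ref{thm:per} and~\ref{thm:line}). Here $u$ runs through all trajectories of the conservative flow of \cite{HRline,HRrod,HRper}, with no bound on their energy. The parameter $r$ is the density of a uniform layer of extra energy, which a nearby solution may carry. Along the way we compute the height of the crest seen in \cite{GG}.

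In Section~\ref{s:travel} we introduce the flux and show that it is constant only for elementary waves. Section~\ref{s:class} contains the classification and the lower bound of order $T^2$. Section~\ref{s:per} gives the matching upper bound and proves \eqref{eq:main} for periodic waves, and Section~\ref{s:line} adds the estimates needed on the real line.

\section{Traveling waves and their energy flux}\label{s:travel}

We first collect the properties shared by all traveling waves, and then separate the elementary waves from the composite ones. Throughout, $C$ denotes a constant which may depend on the wave.

\subsection{Properties of traveling waves}

\begin{dfn}
A \emph{traveling wave} with speed $s$ is a function $\varphi\in H^1_{\rm loc}(\R)$ such that $P_\varphi=K*(\varphi^2+\frac12\varphi'^2)$ is finite and $u(t,x)=\varphi(x-st)$ solves \eqref{eq:CH} in the sense of distributions.
\end{dfn}

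Put $w=\varphi-s$. Then \eqref{eq:CH} reads $ww'+P_\varphi'=0$, so that for some $a\in\R$
\begin{equation}\label{eq:Pphi}
P_\varphi=\tfrac12(a+s^2-w^2),
\end{equation}
cf.\ \cite[Proposition 2.1]{GG}. Applying $1-\partial_x^2$ gives the equation studied in \cite{Len},
\begin{equation}\label{eq:ode}
(w^2)''=w'^2+F'(w),\qquad F(w)=w\big((w+s)^2-a\big).
\end{equation}
Conversely, every bounded solution $w\in H^1_{\rm loc}$ of \eqref{eq:ode} gives a traveling wave. Indeed, testing with translates of a bump function shows that $P_\varphi$ is bounded, and the two sides of \eqref{eq:Pphi} then differ by a bounded solution of $f''=f$.

Let $Z=\{w=0\}$. We call the components $E_i=(e_i^-,e_i^+)$ of $\R\setminus Z$ the \emph{arcs}. With the convention $ww'^2=0$ on $Z$, the \emph{flux} of the wave is
\begin{equation}\label{eq:J}
J=ww'^2-F(w)=(\varphi-s)\big(\varphi'^2-\varphi^2+a\big).
\end{equation}
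For bounded waves, part (i) below and the constancy of $J$ on each arc are contained in \cite[Lemma 4]{Len}.

\begin{prp}\label{prp:flux}
Every traveling wave has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item It is bounded, and smooth on each arc. If $Z$ has positive measure, then $a=s^2$.
\item $J$ vanishes on $Z$ and equals a constant $J_i$ on $E_i$, where $|J_i|\le C\min\{1,|E_i|\}$. It has locally bounded variation, and
\begin{equation}\label{eq:Jprime}
J'=\sum_iJ_i\big(\delta_{e_i^-}-\delta_{e_i^+}\big),
\end{equation}
with infinite endpoints omitted. It is continuous outside the countable set $S$ of finite endpoints of arcs with $J_i\ne0$.
\item For $u=\varphi(x-st)$, the left-hand side of \eqref{eq:claw} equals $J'(x-st)$.
\item If $|w|w'^2\le N$ between $x$ and $x'$, then
\begin{equation}\label{eq:holder}
|\varphi(x')-\varphi(x)|\le3N^{1/3}|x'-x|^{2/3}.
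\end{equation}
In particular, $\varphi$ is uniformly H\"older continuous with exponent $2/3$. If $x\notin S$, then $\varphi(x')-\varphi(x)=o(|x'-x|^{2/3})$ as $x'\to x$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) By \eqref{eq:ode}, the nonnegative function $w^2$ belongs to $W^{2,1}_{\rm loc}$, so $(w^2)'=0$ on $Z$. On an arc we may divide by $w$, which shows that $w$ is smooth there and
\begin{equation}\label{eq:arc}
2ww''+w'^2=F'(w).
\end{equation}
Both $w'$ and $(w^2)''$ vanish almost everywhere on $Z$. Hence $s^2-a=F'(0)=0$ if $|Z|>0$.

Choose $B$ such that $F'(w)\ge w^2$ for $|w|\ge B$. Suppose that $|w(x_0)|>B$ and, after a reflection, that $(w^2)'(x_0)\ge0$. Then $(w^2)''\ge w^2$ to the right of $x_0$, so $w^2(x)\ge w^2(x_0)\cosh(x-x_0)$ there. This contradicts the finiteness of $P_\varphi$.

(ii) By \eqref{eq:arc}, $J$ is constant on each arc. At most two arcs are unbounded. On a bounded arc, integration of \eqref{eq:ode} gives $\int_{E_i}w'^2\dee x\le C|E_i|$, whence $|w|\le C|E_i|$ on $E_i$. At an interior extremum we have $J_i=-F(w)$, and the bound on $J_i$ follows. Consequently $J=\sum_iJ_i\mathbf 1_{E_i}$ converges uniformly and in variation on compact intervals, which gives the other claims.

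(iii) From \eqref{eq:Pphi} we get $w\varphi^2+2P_\varphi\varphi-\varphi^3=as-F(w)$, that is,
\begin{equation}\label{eq:fluxid}
w(\varphi^2+\varphi'^2)+2P_\varphi\varphi-\varphi^3=J+as.
\end{equation}
The left-hand side of \eqref{eq:claw} is the derivative of this function, taken at $x-st$.

(iv) The derivative of $|w|^{1/2}w$ is at most $\frac32N^{1/2}$ in absolute value, which implies \eqref{eq:holder}. The function $ww'^2=J+F(w)$ is bounded and tends to zero at each point of $Z\setminus S$. Off $Z$ the wave is smooth.
\end{proof}

Thus energy is created or lost only at the jumps of $J$, even when $Z$ is a Cantor set.

\subsection{Elementary and composite waves}

\begin{dfn}
A traveling wave is \emph{elementary} if $Z=\emptyset$, if $Z=\R$, or if $Z$ is discrete and $\varphi$ is even about each point of $Z$. Otherwise it is \emph{composite}.
\end{dfn}

In the terminology of \cite[Theorem 1]{Len}, the first two cases are the smooth waves and the constants. In the third case $Z$ is a point or an arithmetic progression, and $\varphi$ is a peakon or a cuspon, with decay or periodic, respectively.

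\begin{prp}\label{prp:elem}
A traveling wave is elementary if and only if $J$ is constant almost everywhere. The flux of a composite wave has at least one jump.
\end{prp}

\begin{proof}
The arcs of an elementary wave are mirror images of their neighbors, so $J$ is constant almost everywhere. Conversely, let $J=j$ almost everywhere and $\emptyset\ne Z\ne\R$. Every arc then has a finite endpoint.

Suppose that $j\ne0$. Then $|Z|=0$. Since $ww'^2=j+F(w)$, near a finite endpoint of an arc $w$ is monotone and has the sign of $j$, and the distance to the endpoint equals
\[
\bigg|\int_0^w\Big(\frac{\omega}{j+F(\omega)}\Big)^{1/2}\dee\omega\bigg|.
\]
On the rest of the arc, $w$ is determined by \eqref{eq:arc}, which is regular while $w\ne0$. Hence $w$ is one and the same function of the distance from a finite endpoint, for all arcs and from either end.

Suppose that $j=0$. On each arc $\varphi'^2=\varphi^2-a$, and \eqref{eq:arc} becomes $\varphi''=\varphi$. On a bounded arc with midpoint $c$ this gives
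\[
\varphi(x)=\frac{s\cosh(x-c)}{\cosh(|E_i|/2)},\qquad a=\frac{s^2}{\cosh^2(|E_i|/2)}.
\]
On a half-line with endpoint $c$ it gives $\varphi=s\e^{-|x-c|}$ and $a=0$. Since $\varphi\neq s$ on an arc, we have $s\ne0$ and $a<s^2$. Hence $|Z|=0$, and $a$ determines the length and shape of every arc.

In both cases the arcs have a common length and fill the line up to a null set. So $Z$ is discrete, and $\varphi$ is even about each of its points. The last claim follows from \eqref{eq:Jprime}.
\end{proof}

\subsection{Stumpons}\label{ss:stump}

Let $\phi$ be a cuspon with $a=s^2$, a cusp at the origin, and
\begin{equation}\label{eq:cuspon}
(s-\phi)\phi'^2=(M-\phi)(\phi-m)(\phi-z),\qquad z\le m<s<M.
\end{equation}
Let $2L$ be its period, where $L=\infty$ if $z=m$. The stumpon with plateau $[-\ell,\ell]$ is $\psi(x)=\phi(\max\{|x|-\ell,0\})$ for $|x|\le L+\ell$, extended periodically if $L<\infty$. Its flux is $0$ on the plateaus and $-\beta$ elsewhere, where
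\[
\beta=(M-s)(s-m)(s-z)>0.
\]
So energy is created at the rate $\beta$ at the left edge and lost at the same rate at the right edge. This recovers the main theorem of \cite{GG}.

\section{The conservative traveling waves}\label{s:class}

The energy measure of a conservative solution may have a singular part, and this part enters $P$. One could therefore hope to repair the energy balance of a composite wave by storing energy at its cusps. To exclude this we use a wide notion of solution.

\begin{dfn}\label{def:cons}
A \emph{conservative solution} on a time interval consists of a continuous function $u$ with $u(t)\in H^1_{\rm loc}(\R)$ and a vaguely continuous family of positive Radon measures $\mu(t)$ with absolutely continuous part $(u^2+u_x^2)\dee x$. We require that $P=\frac12K*(u^2+\mu)$ is locally bounded and that, in the sense of distributions,
\[
u_t+\big(\tfrac12u^2+P\big)_x=0,\qquad \mu_t+(u\mu+2Pu-u^3)_x=0.
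\]
\end{dfn}

The measure used in \cite{GG} is $\mu+(m^2-2mu)\dee x$ for a constant $m$, which leads to an equivalent system. In a frame moving with speed $s$, keeping the names of the unknowns, we have
\begin{equation}\label{eq:frame}
u_t+\big(\tfrac12(u-s)^2+P\big)_x=0,\qquad \mu_t+\Phi_x=0,\qquad \mu=2(P-P_{xx})-u^2,
\end{equation}
where $\Phi=(u-s)\mu+2Pu-u^3$. We write $\mu_\varphi=(\varphi^2+\varphi'^2)\dee x$.

\begin{thm}\label{thm:class}
Let $\varphi\in H^1_{\rm loc}(\R)$ be non-constant, let $X$ be continuous on an open time interval, and put $u(t,x)=\varphi(x-X(t))$. There is a family $\mu$ for which $(u,\mu)$ is conservative if and only if $X(t)=X_0+st$ and $\varphi$ is a smooth traveling wave, a peakon, or a cuspon with speed $s$. In that case $\mu=(u^2+u_x^2)\dee x$ at all times.
\end{thm}

\begin{proof}
Elementary waves are conservative by Propositions~\ref{prp:flux} and~\ref{prp:elem}. For the converse, let $(u,\mu)$ be conservative.

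Given $t_0$, choose a test function $\zeta$ such that the smooth function $Y\mapsto\int\varphi(x-Y)\zeta(x)\dee x$ has nonzero derivative at $X(t_0)$. Its value at $X(t)$ is $\int u\zeta\dee x$, which is locally Lipschitz in $t$. Hence $X$ is locally Lipschitz. We may therefore pass to the frame attached to $X(t)$. There $u=\varphi$, and \eqref{eq:frame} holds with $s$ replaced by $\sigma(t)=X'(t)$.

For almost every $t$, the first equation shows that $P+\frac12(\varphi-\sigma)^2$ does not depend on $x$. By the third equation,
\begin{equation}\label{eq:mut}
\mu(t)=\big((\varphi-\sigma(t))^2\big)''+\text{a continuous function of }x.
\end{equation}
The singular part $\mu_{\rm s}(t)$ is thus an affine function of $\sigma(t)$. In particular, $\mu_{\rm s}(t)=f(t,\cdot)\lambda$ for one singular measure $\lambda$ and a measurable density $f$. Now test the second equation with a function $\chi(t)$. The measure $\int\chi\Phi\dee t$ has a measure as its derivative, so it has no singular part. Hence $\int\chi(\varphi-\sigma)f\dee t=0$ holds $\lambda$-almost everywhere. As $\chi$ is arbitrary,
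\[
(\varphi-\sigma(t))\mu_{\rm s}(t)=0\qquad\text{for almost every }t.
\]

Fix such a $t$, and put $w=\varphi-\sigma(t)$ and $p=(w^2)'$. By \eqref{eq:mut}, $p$ has locally bounded variation, and $\mu_{\rm s}(t)$ is the singular part of $p'$. At a zero $x_0$ of $w$, the Cauchy--Schwarz inequality gives $w^2(x)=o(|x-x_0|)$, so both one-sided limits of $p$ vanish at $x_0$. For $c\ne0$, the essential boundary of $\{p>c\}$ is therefore disjoint from $\{w=0\}$. The coarea formula yields $|p'|(\{w=0\})=0$, and we conclude that $\mu_{\rm s}(t)=0$.

By continuity, $\mu(t)=\mu_\varphi$ for all $t$. Then $(\varphi-\sigma(t))\varphi'+P_\varphi'=0$ forces $\sigma$ to be a constant $s$. So $\varphi$ is a traveling wave which satisfies \eqref{eq:claw}, and it is elementary by Propositions~\ref{prp:flux} and~\ref{prp:elem}.
\end{proof}

In particular, no conservative traveling wave has different limits at $\pm\infty$. For periodic and decaying waves it does not help to allow dissipation.

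\begin{cor}
The left-hand side of \eqref{eq:claw} is nonpositive for a traveling wave if and only if $J$ agrees almost everywhere with a nonincreasing function. If the wave is periodic or has the same limit at $\pm\infty$, this happens only if it is elementary.
\end{cor}

\begin{proof}
The first claim is Proposition~\ref{prp:flux}(iii), and a monotone periodic function is constant. Let $\varphi\to m$ at $\pm\infty$. We have $J=-F(w)$ on $Z$ and at an interior extremum of each bounded arc. On an unbounded arc $J=-F(m-s)$, since $\liminf|w'|=0$ at infinity. Thus $J\to-F(m-s)$ at both ends, and a monotone $J$ is again constant.
\end{proof}

The condition at infinity is needed: the wave which equals $s$ for $x\le0$ and a decaying cuspon $\phi$ from Section~\ref{ss:stump} for $x\ge0$ has $J'=-\beta\delta_0$.

Next we make Theorem~\ref{thm:class} quantitative.

\begin{thm}\label{thm:gap}
Let $\varphi$ be a composite wave with speed $s$, and let $I$ be a compact interval with a jump of $J$ in its interior. There are $c,C>0$ such that, for all $T>0$,
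\[
c\min\{1,T^2\}\le\inf_{(u,\mu)}\ \sup_{0\le t\le T,\ x\in I}|u(t,x+st)-\varphi(x)|\le C\min\{1,T^2\},
\]
where the infimum is taken over all conservative solutions on $[0,T]$.
\end{thm}

In particular, no composite wave is a locally uniform limit of conservative solutions, however large their energies. The upper bound is proved after Proposition~\ref{prp:exp}.

\begin{proof}[Proof of the lower bound]
We work in the moving frame and put $v=u-\varphi$, $\pi=P-P_\varphi$, $\nu=\mu-\mu_\varphi$, and $\varepsilon=\sup_{[0,T]\times I}|v|$. We may assume that $T\le1$, and that $\varepsilon\le\varepsilon_0T^2$ for a small $\varepsilon_0$ depending only on $\varphi$ and $I$.

Fix $0\le\chi\in C_c^\infty(0,1)$ with integral one. Put $\chi_T(t)=T^{-1}\chi(t/T)$ and $\langle f\rangle_k=\int\chi_T^{(k)}(t)f(t)\dee t$. The first equation in \eqref{eq:frame} gives
\[
\partial_x\big\langle wv+\tfrac12v^2+\pi\big\rangle_k=\langle v\rangle_{k+1}.
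\]
The third one gives $\nu=2(\pi-\pi_{xx})-(u^2-\varphi^2)$. Hence there are numbers $r_0,r_1$ such that, for $k=0,1$ and every test function $\eta$ supported in $I$,
\begin{equation}\label{eq:avg}
\langle\pi\rangle_k=\tfrac12r_k+O(\varepsilon T^{-2})\ \text{ on }I,\qquad
\int\eta\dee\langle\nu\rangle_k=r_k\int\eta\dee x+O_\eta(\varepsilon T^{-2}).
\end{equation}

The wave is smooth on the open set $\Omega=\operatorname{int}(I)\setminus\partial Z$. Let $f\in C_c^\infty(\Omega)$ satisfy $\int f=\int xf=0$. Then $f=\zeta'$ for a test function $\zeta$ supported in $I$ with $\int\zeta=0$. Testing the energy equation with $\chi_T\zeta$, we find
\[
\int\zeta\dee\langle\nu\rangle_1+\int f\dee\langle\Phi\rangle_0=0,
\]
and by \eqref{eq:fluxid},
\[
\Phi=J+as+w\nu+2\varphi\pi+v(\mu+2P)-(u^3-\varphi^3).
\]
We apply \eqref{eq:avg} with $\eta=\zeta$ and with $\eta=wf$. Since $\mu+2P\ge0$, a third application with some $\eta\ge|f|$ bounds the contribution of $v(\mu+2P)$ by $C\varepsilon(1+|r_0|)$. Altogether,
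\begin{equation}\label{eq:dual}
\bigg|\int f\,(J+2r_0w)\dee x\bigg|\le C_f\big(\varepsilon T^{-2}+\varepsilon|r_0|\big).
\end{equation}

The functions $1,x,w,J$ are linearly independent on $\Omega$. Indeed, the jump in $I$ is an endpoint of an arc with $J_i\ne0$. Near this endpoint $w'$ is unbounded on the arc while $J$ is constant, so a linear relation involves neither $w$ nor $x$. Moreover, $J$ is not constant on $\Omega$, because $\Omega$ is dense in $I$.

We can therefore choose $f$ as above with $\int fJ=0$ and $\int fw=1$. For small $\varepsilon_0$, \eqref{eq:dual} then gives $|r_0|\le C\varepsilon T^{-2}$. A second choice, with $\int fJ=1$ and $\int fw=0$, gives $1\le C\varepsilon T^{-2}$.
\end{proof}

\section{The distance to the conservative flow for periodic waves}\label{s:per}

From now on we use the solutions given by the method of characteristics, as in \cite{GG}. Let $\mu_0$ be a positive Radon measure with absolutely continuous part $(u_0^2+u_0'^2)\dee x$. Suppose either that $u_0\in H^1_{\rm loc}$ and $\mu_0$ have a common period, or that $u_0-m\in H^1(\R)$ for a constant $m$ and the singular part of $\mu_0$ is finite. Then \cite{HRper} and \cite{HRline,HRrod}, respectively, construct a global conservative solution with these data; see also \cite[Sections 3 and 4]{GG}. We call these solutions \emph{Lagrangian}.

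For a traveling wave $\varphi$ and $r\ge0$ we define
\[
G_r=\tfrac14\big(K*(J+2r\varphi)-(J+2r\varphi)\big).
\]

\begin{thm}\label{thm:per}
Let $\varphi$ be a composite wave with speed $s$ and period $\Lambda$, and let $\|\cdot\|$ be the norm of $L^2(0,\Lambda)$. Put
\begin{equation}\label{eq:d}
d(T)=\inf\sup_{0\le t\le T}\|u(t)-\varphi(\cdot-st)\|,
\end{equation}
where the infimum is taken over all $\Lambda$-periodic Lagrangian solutions. Then
\[
\lim_{T\to0}\frac{d(T)}{T^2}=\frac18\min_{r\ge0}\|G_r\|>0.
\]
\end{thm}

The proof needs three auxiliary results, none of which uses periodicity. We work in the moving frame \eqref{eq:frame} throughout.

Let us recall the structure of a Lagrangian solution from the papers just cited. The function $P$ is bounded on bounded time intervals, and
\[
u(t,y(t,\xi))=U(t,\xi),\qquad \mu(t)=y(t)_\#\big(h(t,\xi)\dee\xi\big).
\]
Here $y$ and $U$ are Lipschitz in $\xi$, and $y(t,\cdot)$ differs from an increasing linear function by a bounded one. The density $h$ is bounded, and $y_\xi\ge0$, $h\ge0$, $y_\xi+h>0$, and $U_\xi^2\le y_\xi h$ almost everywhere. With $P$ evaluated at $y$,
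\begin{equation}\label{eq:lag}
\begin{gathered}
y_t=U-s,\qquad U_t=-Q,\qquad h_t=(U^3-2PU)_\xi,\\
Q(\xi)=-\frac14\int_\R\sgn(\xi-\eta)\e^{-|y(\xi)-y(\eta)|}(U^2y_\xi+h)(\eta)\dee\eta,\\
P_\xi=Qy_\xi,\qquad Q_\xi=\big(P-\tfrac12U^2\big)y_\xi-\tfrac12h.
\end{gathered}
\end{equation}
The resulting equations for $(y_\xi,U_\xi,h)$ hold as ordinary differential equations for almost every $\xi$. The value $Q(t,\xi)$ lies between the one-sided derivatives of $P(t,\cdot)$ at $y(t,\xi)$.

As in \cite{Gru,GG}, we differentiate $Q$ under the integral sign. Using $(U^2y_\xi+h)_t=(\frac43U^3-2PU)_\xi-2UQy_\xi$ and integrating by parts, we obtain $Q_t=A(t,y)$ with the continuous function
\begin{equation}\label{eq:A1}
A=2uP-\tfrac23u^3-\tfrac12K*\big(u\mu-\tfrac13u^3+2Pu\big)-K'*(uP_x).
\end{equation}
Below, $u_t$ stands for $-(u-s)u_x-P_x$, so that
\begin{equation}\label{eq:uut}
uu_t=-\big(\tfrac13u^3-\tfrac s2u^2\big)_x-uP_x.
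\end{equation}
By \eqref{eq:uut} and $K''=K-\delta_0$, we can also write
\begin{equation}\label{eq:A2}
A=(2u-s)\big(P-\tfrac12u^2\big)-\tfrac12K*\Phi+K'*(uu_t).
\end{equation}
Since $u$ is locally $H^1$ in $(t,x)$, the chain rule applies, and \eqref{eq:frame} gives
\begin{equation}\label{eq:utt}
P_t=K*(uu_t)-\tfrac12K'*\Phi,\qquad
u_{tt}=\tfrac12(K*\Phi-\Phi)-\big((u-s)u_t+K*(uu_t)\big)_x.
\end{equation}
We regard the last expression as a distribution in $x$ for each $t$. Finally, the definition of $P$ and the Sobolev inequality imply
\begin{equation}\label{eq:bounds}
|P_x|,|Q|\le P,\qquad u^2(x)+\mu([x-1,x+1])\le CP(x),\qquad |P_t|\le CK*(1+P)^{3/2},
\end{equation}
where the last bound follows from the others and \eqref{eq:utt}.

For the wave we introduce the bounded function
\[
\Gamma=w(P_\varphi-\varphi^2)-\tfrac12ww'^2.
\]
It equals $wP_\varphi''$ on the arcs and vanishes on $Z$.

\begin{lem}\label{lem:limit}
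Consider a sequence of Lagrangian solutions, each evaluated at some time. Suppose that $P\le C\e^{|x|/2}$, and that $u\to\varphi$ and $P\to P_\varphi+\frac r2$ locally uniformly, for a traveling wave $\varphi$ and a constant $r$. Then $r\ge0$, $u_{tt}\to2G_r$ in distributions, and $A\to\Gamma-2G_r$ locally uniformly.
\end{lem}

\begin{proof}
By \eqref{eq:frame} and \eqref{eq:bounds}, $\mu\to\mu_\varphi+r\dee x$ vaguely, while $u_x\to\varphi'$ and $P_x\to P_\varphi'$ weakly in $L^2_{\rm loc}$. Lower semicontinuity gives $r\ge0$. Moreover, $u_t$ and $uu_t$ tend weakly to zero in $L^2_{\rm loc}$, and $\Phi$ tends vaguely to
\[
\Phi_r=J+as+r(w+\varphi)=J+2r\varphi+(a-r)s.
\]
The masses of $|uu_t|$ and $|\Phi|$ on $[x-1,x+1]$ are $O(\e^{3|x|/4})$, so we may pass to the limit in the convolutions. The functions $K*\Phi$ and $K'*(uu_t)$ are locally equicontinuous and hence converge locally uniformly. Now \eqref{eq:utt} gives $u_{tt}\to\frac12(K*\Phi_r-\Phi_r)=2G_r$. By \eqref{eq:fluxid},
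\[
(w+\varphi)\big(P_\varphi+\tfrac r2-\tfrac12\varphi^2\big)=\Gamma+\tfrac12\Phi_r
\]
at every point, so \eqref{eq:A2} gives the limit of $A$.
\end{proof}

The next result extends the computation on the plateau in \cite{GG} to the whole profile of an arbitrary traveling wave.

\begin{prp}\label{prp:exp}
Let $\varphi$ be a traveling wave, $g$ a smooth function, and $r\ge0$. For each small $\tau>0$ let a Lagrangian solution be given, with $\sup_xP(0,x)$ bounded independently of $\tau$. Suppose that on every compact interval, as $\tau\to0$,
\[
u(0)=\varphi+\tau^2g,\qquad P(0)=P_\varphi+\tfrac r2+o(1),\qquad P_x(0)=P_\varphi'+O(\tau^2).
\]
Then $\sup_{|t|\le\tau}|u(t,x)-\varphi(x)|=O(\tau^2)$ locally uniformly in $x$, and for every $x\notin S$
\begin{equation}\label{eq:exp}
\sup_{|t|\le\tau}\big|u(t,x)-\varphi(x)-\tau^2g(x)-t^2G_r(x)\big|=o(\tau^2).
\end{equation}
\end{prp}

\begin{proof}
By the last inequality in \eqref{eq:bounds}, $P$ is uniformly bounded for $|t|\le\tau$ and small $\tau$. So are $P_t$, $y_t$, $U_t$, and $A$. Hence Lemma~\ref{lem:limit} applies at any times $|t|\le\tau$. In particular, $\Gamma-2G_r$ is continuous.

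Take a label $\xi$ with $x_0=y(0,\xi)$ in a fixed compact interval, and let $\gamma$ be any solution of $\gamma'=w(\gamma)$ with $\gamma(0)=x_0$. Whenever $\gamma(t)\notin Z$,
\[
\frac{\dee}{\dee t}w(\gamma)=-P_\varphi'(\gamma),\qquad\frac{\dee}{\dee t}P_\varphi'(\gamma)=\Gamma(\gamma).
\]
The right-hand sides are bounded, and the continuous functions $w(\gamma)$ and $P'_\varphi(\gamma)$ vanish at all other times. Hence these functions are Lipschitz, and both identities hold almost everywhere.

The difference $q(t)=U(t,\xi)-\varphi(\gamma(t))$ therefore satisfies
\begin{equation}\label{eq:q}
q(0)=\tau^2g(x_0),\quad q'(0)=P_\varphi'(x_0)-Q(0,\xi),\quad q''=\Gamma(\gamma)-A(t,y),\quad (y-\gamma)_t=q.
\end{equation}
Here $q'(0)=O(\tau^2)$ and $q''=O(1)$, so $q=O(\tau^2)$ and $y-\gamma=O(\tau^3)$. Lemma~\ref{lem:limit} now gives $q''=2G_r(\gamma)+o(1)$, and thus
\begin{equation}\label{eq:U}
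U(t,\xi)=\varphi(\gamma(t))+\tau^2g(x_0)+2\int_0^t(t-t')G_r(\gamma(t'))\dee t'+o(\tau^2),
\end{equation}
uniformly in $\xi$, $\gamma$, and $|t|\le\tau$.

Given $(t,x)$, choose $\xi$ with $y(t,\xi)=x$. Then $\gamma(t)=x+O(\tau^3)$. By Proposition~\ref{prp:flux}(iv), $\varphi(\gamma(t))-\varphi(x)$ is $O(\tau^2)$, and it is $o(\tau^2)$ if $x\notin S$. In the latter case $G_r$ is continuous at $x$. Both claims now follow from \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Let $\chi\in C_c^\infty(\R)$ equal one on $[-1,1]$, and take $u(0,x)=\chi(\tau x)\varphi(x)$ with absolutely continuous $\mu(0)$. Then $P(0)\le CP_\varphi$, which is bounded. On compact intervals, $P(0)-P_\varphi$ and its derivative are $O(\e^{-1/\tau})$. Proposition~\ref{prp:exp} with $g=0$, $r=0$, and $\tau=T$ gives the bound for small $T$. For the other $T$ take $u=0$.
\end{proof}

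The infimum \eqref{eq:d} includes solutions of arbitrarily large energy. We now show that a solution with very large local energy cannot follow the wave.

\begin{lem}\label{lem:energy}
Let $\varphi$ be a non-constant traveling wave. Consider a sequence $\tau\to0$ and Lagrangian solutions for which $v=u-\varphi$ satisfies $\|v(t)\|_{L^2(x-1,x+1)}\le C\tau^2$ for all $x\in\R$ and $|t|\le\tau$. Then
\[
\Pi=\sup_{|t|\le\tau,\ x\in\R}\e^{-|x|/2}P(t,x)
\]
is bounded along the sequence.
\end{lem}

\begin{proof}
Suppose that $\Pi\to\infty$ along a subsequence. Put $R(x)=\Pi^{1/2}\e^{|x|/4}$, so that $P\le R^2$, and $\theta(x)=\min\{\tau,\tau^{1/2}/R(x)\}$. Uniformly in $x$,
\begin{equation}\label{eq:scales}
R\to\infty,\qquad R\theta\to0,\qquad \frac{\tau^2}{R^2\theta^2}\to0.
\end{equation}

\textit{Step 1: the energy is carried with velocity $\varphi$.} We claim that the finite quantity
\[
N^2=\sup_{|t|\le\tau,\ x\in\R}\frac1{R(x)^2}\int_{[x-1,x+1]}v^2\dee\mu(t)
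\]
tends to zero. Fix $(t_0,x)$, and write $R=R(x)$ and $\theta=\theta(x)$. Choose an interval $\Theta\subset[-\tau,\tau]$ of length $\theta$ containing $t_0$, and let $\Xi=\{\xi:|y(t_0,\xi)-x|\le1\}$. All estimates below are uniform in $(t_0,x)$, $t\in\Theta$, and $\xi\in\Xi$. Since $|u|\le CR$ on $[x-2,x+2]$, these characteristics move by $o(1)$ during $\Theta$.

Put $\rho=h+R^2y_\xi$ and $\rho_0=\rho(t_0,\cdot)$, so that $\int_\Xi\rho_0\dee\xi\le CR^2$. We have $|U_\xi|\le\rho/R$, and \eqref{eq:lag} gives $|\rho_t|\le CR\rho$. Hence $\rho=(1+o(1))\rho_0$. For $Y=y_\xi/\rho_0\ge0$ it follows that
\[
|Y_t|\le C\sqrt Y,\qquad Y_{tt}=-Q_\xi/\rho_0=\tfrac12+o(1)+O(R^2Y).
\]
If $Y\le\theta^2$ somewhere in $\Theta$, then $Y\le C\theta^2$ and $Y_{tt}\ge\frac14$ on all of $\Theta$. The set where $Y<\theta^2/128$ is then an interval of length at most $\theta/2$. So in every case
\begin{equation}\label{eq:half}
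y_\xi\ge\theta^2\rho_0/128\qquad\text{on at least half of }\Theta.
\end{equation}

Let $V=U-\varphi(y)$ and $V_*=\max_{t\in\Theta}|V|$. By the Cauchy--Schwarz inequality, $|u|\mu$ has mass at most $CR(x')^2(N+1)$ on $[x'-1,x'+1]$ for any $x'$. The functions $|u|^3$ and $|u|P$ have mass at most $CR(x')^2$ there. Hence \eqref{eq:A1} gives
\[
|U_{tt}|=|A(t,y)|\le CR^2(V_*+N+1).
\]
As $R\theta\to0$ and $\varphi$ is uniformly continuous, $V(\cdot,\xi)$ differs on $\Theta$ from an affine function by $o(1)(V_*+N+1)$. The maximum modulus of an affine function on $\Theta$ is at most a constant times its quadratic mean over any subset of measure at least $\theta/2$. Using \eqref{eq:half} and absorbing the term $o(1)V_*^2$, we get
\[
V_*^2\rho_0\le C\theta^{-3}\int_\Theta V^2y_\xi\dee t+o(1)(N^2+1)\rho_0.
\]
Integration over $\Xi$ yields
\[
\frac1{R^2}\int_{[x-1,x+1]}v^2\dee\mu(t_0)\le\frac{C\tau^4}{R^2\theta^2}+o(1)(N^2+1).
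\]
Taking the supremum and using \eqref{eq:scales} proves that $N\to0$.

\textit{Step 2: the profile cannot be maintained.} Let $(t_0,x_0)$ be a point where $\Pi$ is attained, and take $R$, $\theta$, and $\Theta$ as above for this point. We have
\begin{equation}\label{eq:max}
R^{-2}P(t,x_0+x)\le\e^{(|x_0+x|-|x_0|)/2},
\end{equation}
with equality at $(t,x)=(t_0,0)$. By \eqref{eq:bounds}, on compact $x$-intervals the left-hand side is uniformly Lipschitz in $x$ and varies by $O(R\theta)$ during $\Theta$. Along a subsequence it therefore converges locally uniformly to a function $\bar P(x)$, uniformly for $t\in\Theta$, and $\bar P(0)=1$. Integrate the first equation in \eqref{eq:frame} over $\Theta$ and divide by $R^2\theta$. In the limit $\bar P'=0$. Thus $\bar P\equiv1$, and \eqref{eq:max} forces $x_0\to0$.

It follows that $R^{-2}P\to1$ locally uniformly, $R^{-2}P_x\to0$ weakly in $L^2_{\rm loc}$, and $R^{-2}\mu\to2\dee x$ vaguely. By Step 1, $R^{-2}u\mu\to2\varphi\dee x$. Since $u\to\varphi$ in $L^2_{\rm loc}$ and $|u|\le CR$ locally, $R^{-2}uP_x$ and $R^{-2}u^3$ tend vaguely to zero. Therefore $R^{-2}\Phi\to4\varphi-2s$. These limits are uniform for $t\in\Theta$, and all the terms have mass $O(\e^{|x|/2})$ on $[x-1,x+1]$. So \eqref{eq:uut} and \eqref{eq:utt} give
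\[
R^{-2}u_{tt}\to2(K*\varphi-\varphi)
\]
in distributions. The second difference of $u$ over $\Theta$ with step $\theta/2$, divided by $R^2\theta^2/4$, has the same limit. On the other hand, it tends to zero in $L^2_{\rm loc}$ by \eqref{eq:scales}. Hence $\varphi=K*\varphi$, that is, $\varphi''=0$. A bounded non-constant function cannot satisfy this.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
The minimum is attained because $K*\varphi\ne\varphi$, and it is positive because every $G_r$ has a jump. We write $T=2\tau$ and shift the time interval to $[-\tau,\tau]$.

For the upper bound, fix $r\ge0$ and a smooth $\Lambda$-periodic function $g$. With $\epsilon=\Lambda/\lceil\tau^{-2}\rceil$, take the data
\[
u_0=\varphi+\tau^2g,\qquad \mu_0=(u_0^2+u_0'^2)\dee x+\kappa,\qquad\kappa=r\epsilon\sum_{j\in\mathbb Z}\delta_{j\epsilon}.
\]
Since $K$ and $K'$ have bounded variation, $K*\kappa=r+O(\epsilon)$ and $K'*\kappa=O(\epsilon)$. Proposition~\ref{prp:exp} and dominated convergence give
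\[
\sup_{|t|\le\tau}\|u(t)-\varphi\|\le\tau^2\big\|g+\tfrac12G_r\big\|+\sup_{|t|\le\tau}\big|t^2-\tfrac12\tau^2\big|\,\|G_r\|+o(\tau^2).
\]
Letting $g$ approach $-\frac12G_r$ in $L^2$, we obtain $\limsup d(T)/T^2\le\frac18\|G_r\|$.

For the lower bound, take a sequence $\tau\to0$ and solutions for which the errors $\varepsilon=\sup_{|t|\le\tau}\|u(t)-\varphi\|$ satisfy $\varepsilon/(2\tau)^2\to\liminf d(T)/T^2$. By the upper bound, $\varepsilon=O(\tau^2)$. Lemma~\ref{lem:energy} then gives $P\le C\e^{|x|/2}$. By \eqref{eq:bounds}, $u$ is bounded in $H^1_{\rm loc}$ and $P$ is locally uniformly Lipschitz. Along a subsequence, therefore, $u(t)\to\varphi$ and $P(t)\to\bar P$ locally uniformly in $x$ and uniformly for $|t|\le\tau$. Averaging the first equation in \eqref{eq:frame} over $[0,\tau]$ shows that $\frac12w^2+\bar P$ is constant, so $\bar P=P_\varphi+\frac r2$ for some $r$. By Lemma~\ref{lem:limit}, $r\ge0$ and
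\[
\frac{u(\tau)-2u(0)+u(-\tau)}{\tau^2}=\frac1{\tau^2}\int_{-\tau}^\tau(\tau-|t|)u_{tt}\dee t\to2G_r
\]
in distributions. The left-hand side has norm at most $4\varepsilon/\tau^2$. Hence $\lim\varepsilon/(2\tau)^2\ge\frac18\|G_r\|$.
\end{proof}

We finish this section with the solution which starts from the wave itself.

\begin{cor}\label{cor:crest}
Let $\varphi$ be a periodic composite wave. In the original frame, the Lagrangian solution with data $(\varphi,\mu_\varphi)$ satisfies
\[
u(t,\cdot+st)=\varphi+\tfrac14t^2(K*J-J)+o(t^2)\qquad\text{in }L^2\text{ as }t\to0,
\]
and its $L^2$-distance to the set of translates of $\varphi$ is of order exactly $t^2$. For the stumpon $\psi$ of Section~\ref{ss:stump},
\[
\max_xu(t,x)=s+\frac\beta4\,\frac{\cosh L\,\sinh\ell}{\sinh(L+\ell)}\,t^2+o(t^2)\qquad\text{as }t\downarrow0.
\]
\end{cor}

\begin{proof}
Proposition~\ref{prp:exp} with $g=0$, $r=0$, and $\tau=|t|$ gives the expansion. Near $\varphi$, the translates form a $C^1$ curve in $L^2$ with tangent $\varphi'$. Since $G_0\ne0$ is bounded and $\varphi'$ is not, $G_0$ is not a multiple of $\varphi'$. This gives the second claim.

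For the stumpon, $G_0<0$ on $Z$. On the arcs $G_0=\frac\beta4K*\mathbf 1_Z$, which is positive and convex there. Therefore
\[
\sup G_0=G_0(\ell+)=\frac\beta4\,\frac{\cosh L\,\sinh\ell}{\sinh(L+\ell)}.
\]
As $\psi\le s$, \eqref{eq:U} gives $\max u(t)\le s+t^2G_0(\ell+)+o(t^2)$. To the right of $\ell$, $-w$ is comparable to $(x-\ell)^{2/3}$. So some solution of $\gamma'=w(\gamma)$ reaches $\ell$ from the right exactly at time $t$. For this $\gamma$ and a label with $y(0,\xi)=\gamma(0)$, \eqref{eq:U} gives the reverse inequality.
\end{proof}

On the plateau, $G_0(x)=-\frac\beta4\sinh L\cosh x/\sinh(L+\ell)$, in agreement with \cite{GG}.

\section{The distance to the conservative flow on the real line}\label{s:line}

The sharp constant has the same form for decaying waves. Such a wave may have infinitely many arcs, and it need not decay exponentially.

\begin{thm}\label{thm:line}
Let $\varphi$ be a composite wave with $\varphi-m\in H^1(\R)$. Define $d(T)$ by \eqref{eq:d}, with the norm of $L^2(\R)$ and the infimum over all Lagrangian solutions with $u-m\in H^1(\R)$. Then
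\[
\lim_{T\to0}\frac{d(T)}{T^2}=\frac18\min_{r\ge0}\|G_r\|>0.
\]
Corollary~\ref{cor:crest} also holds, with $L\to\infty$ in the formula for the crest.
\end{thm}

\begin{proof}
The proof of the lower bound is unchanged. For the upper bound we need a square integrable majorant. Define $b>0$ by
\[
b(x)^2=\int_\R\e^{-|x-x'|}\big((\varphi-m)^2+\varphi'^2\big)(x')\dee x'.
\]
Then $b\in L^2\cap L^\infty$ and $b(x')\le\e^{|x-x'|/2}b(x)$, so that $K*b\le2b$. It follows that
\[
|\varphi-m|+|P_\varphi-m^2|+|P_\varphi'|\le Cb.
\]
We also have $|J(x)+F(m-s)|\le Cb(x)$. If $x$ lies in $Z$ or in an arc of length at most one, this holds because $J(x)=-F(w(x'))$ for some $x'$ with $|x-x'|\le1$. If $x$ lies in a longer arc, it follows by averaging \eqref{eq:J} over a unit subinterval containing $x$. Consequently
\begin{equation}\label{eq:env}
|w|w'^2+|\Gamma|+|G_r|\le Cb.
\end{equation}

Fix $r\ge0$ and $g\in C_c^\infty(\R)$. Take the data from the proof of Theorem~\ref{thm:per}, now with the finite measure
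\[
\kappa=r\epsilon\sum_{j\in\mathbb Z}\e^{-\epsilon^2|j|}\delta_{j\epsilon},\qquad\epsilon=\tau^4.
\]
The functions $K*\kappa$ and $K'*\kappa$ are Riemann sums for the convolutions with $r\e^{-\epsilon|x|}$. The error is at most $\epsilon$ times the variation of the integrand. Thus $K*\kappa$ is bounded and tends to $r$ locally uniformly, and $|K'*\kappa|\le C\epsilon\e^{-\epsilon|x|}$. Proposition~\ref{prp:exp} therefore applies. Put
\[
b_\tau(x)=b(x)+\tau^3\e^{-\tau^4|x|}.
\]
Then $\|b_\tau-b\|=\tau$, and $b_\tau(x')\le\e^{|x-x'|/2}b_\tau(x)$ for small $\tau$. We claim that
\begin{equation}\label{eq:dom}
|u(t,x)-\varphi(x)|\le C\tau^2b_\tau(x)\qquad\text{for }|t|\le\tau.
\end{equation}

Recall that $P$ is uniformly bounded for $|t|\le\tau$. Writing $u=m+(u-m)$ in \eqref{eq:A1}, and using $K*\mu=2P-K*u^2$ and $K*P-P=K'*P_x$, we find
\begin{equation}\label{eq:Atail}
|A+2mK'*P_x|\le C|u-m|+CK*\big(|u-m|(\dee x+\mu)\big).
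\end{equation}
For $\eta>0$ let
\[
W(t)=\sup_\xi\frac{|U(t,\xi)-m|+|Q(t,\xi)|}{b_\tau(y(0,\xi))+\eta}<\infty.
\]
Then $W(0)\le C$, independently of $\tau$ and $\eta$. The characteristics move by $O(\tau)$, so \eqref{eq:Atail} gives $|A|\le CW(t)(b_\tau+\eta)$. From $U_t=-Q$, $Q_t=A(t,y)$, and Gronwall's inequality we get $W(t)\le C$. Letting $\eta\to0$ shows that $|A|\le Cb_\tau$.

In \eqref{eq:q} we now have $|q(0)|\le C\tau^2b_\tau$, $|q'(0)|\le C\tau b_\tau$, and $|q''|\le Cb_\tau$ for every label, with $b_\tau$ evaluated at $x_0$. Hence $|q|\le C\tau^2b_\tau$ and $|y-\gamma|\le C\tau^3b_\tau$. By \eqref{eq:holder} and \eqref{eq:env},
\[
|\varphi(y)-\varphi(\gamma)|\le Cb_\tau^{1/3}(\tau^3b_\tau)^{2/3}=C\tau^2b_\tau,
\]
which proves \eqref{eq:dom}. Since $b_\tau\to b$ in $L^2$, dominated convergence shows that \eqref{eq:exp} holds in $L^2(\R)$. The remaining steps in the proofs of Theorem~\ref{thm:per} and Corollary~\ref{cor:crest} now apply without change.
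\end{proof}

In particular, every decaying composite wave leaves its own orbit under the conservative flow. By contrast, Palacios \cite{Pal} has recently proved that decaying cuspons are orbitally stable.

\begin{rem}
For the stumpon with decay the constant is explicit. Let $k=-K'*K'=\frac14(1-|x|)\e^{-|x|}$. Since $K*f-f=K'*f'$ and $J'=\beta(\delta_{-\ell}-\delta_\ell)$, we have $\|K*J-J\|^2=2\beta^2(k(0)-k(2\ell))$ and
\[
\int_\R(K*J-J)(K*\psi-\psi)\dee x=2\beta\int_0^\infty\big(k(x)-k(x+2\ell)\big)|\phi'(x)|\dee x.
\]
The last integral is nonnegative. Indeed, $|\phi'|$ decreases on $(0,\infty)$ by \eqref{eq:cuspon}, and the integral of the other factor over $(0,x)$ is $\frac14\big(x\e^{-x}+2\ell\e^{-2\ell}-(x+2\ell)\e^{-x-2\ell}\big)\ge0$. So the minimum is attained at $r=0$, and
\[
\lim_{T\to0}\frac{d(T)}{T^2}=\frac{(M-s)(s-m)^2}{32}\bigg(\frac{1-(1-2\ell)\e^{-2\ell}}2\bigg)^{1/2}.
\]
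\end{rem}

For the supremum norm, Theorem~\ref{thm:gap} gives the exact order, but we have not determined the sharp constant.

\end{document}
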